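# Weak units and words with holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short algebraic proof of the theorem of Joyal and Kock that the endomorphisms of a weak unit in a strict semimonoidal 2-category form a braided monoidal category, and that all braided monoidal categories are so obtained. The braiding is defined by a single conjugation. For the converse we use a 2-category whose arrows are lists of words with holes, composed by substitution. Its axioms come down to the Yang–Baxter equation, and no topology is needed.

## 0. Introduction

In a strict monoidal 2-category, the endomorphisms of the unit object commute strictly, by the Eckmann–Hilton argument. No interesting braiding can occur there, and for this reason strict 3-groupoids miss some simply connected homotopy 3-types. Simpson [**13**] conjectured that weakening the units, and nothing else, repairs the defect. Joyal and Kock [**5**] confirmed this in the first nontrivial case, with the following result.

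**Main Theorem** (Joyal–Kock). *If $I$ is a weak unit in a strict semimonoidal 2-category $\mathscr C$, then $\operatorname{End}(I)$ carries a canonical braiding. Conversely, for every braided monoidal category $\mathbb B$ there are such $\mathscr C$ and $I$, together with a braided monoidal equivalence $\operatorname{End}(I)\simeq\mathbb B$.*

**Main Corollary** (Joyal–Kock). *Every connected, simply connected homotopy 3-type is modelled by a one-object 3-groupoid whose only weakness lies in the identity arrow of its object.*

Their proof, the only one we know in the literature, obtains the braiding from an associator for the weak unit, two families of naturality cells, and their mates. For the converse it takes the arrows of $\mathscr C$ to be isotopy classes of planar "train track" diagrams, and shows that each class is a contractible space. It then passes through configuration spaces and the free braided monoidal category to assign to each class a clique of objects of $\mathbb B$. Cheng and Corner [**2**] adapted this method to tricategories with weak vertical composition. Henry [**4**] and Chanavat and Hadzihasanovic [**1**] have proved semi-strictification theorems in all dimensions, but these make only the regular, or round, compositions strict, whereas the Main Theorem asks for a strict tensor product.

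This note simplifies both halves. For the first, we observe that $f\mapsto If$ and $f\mapsto fI$ are equivalences with commuting images, and that this alone produces a braiding. For the second, we replace diagrams by lists of words. The letters of a word are already in order, so each arrow determines an actual object of $\mathbb B$. Isotopies, configuration spaces and cliques are then unnecessary, and one elementary lemma on shuffles takes their place. The only outside result used for the Main Theorem is Mac Lane's strictification of monoidal categories.

From [**5**] we keep the plan of taking the positive powers of $I$ as objects and pulling the 2-cells back from $\mathbb B$. The argument for the first half is a variant of the Eckmann–Hilton argument of Joyal and Street [**7**, §5]. Substitution of words into holes is a familiar operad structure, found for instance in the spliced words of Melliès and Zeilberger [**11**]. The lemma on shuffles is a case of Matsumoto's theorem on reduced words [**10**], and we prove it by the usual diamond argument of Newman [**12**].

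Section 1 constructs the braiding. Section 2 treats words with holes and their shuffles. Section 3 assembles these into a 2-category and identifies $\operatorname{End}(I)$.

## 1. From cancellation to braiding

**1.1. Conventions.** A *strict semimonoidal 2-category* is a strict 2-category $\mathscr C$ with a strictly associative strict 2-functor $\boxtimes:\mathscr C\times\mathscr C\to\mathscr C$. As in [**5**], composition of arrows and horizontal composition of 2-cells are written $\#$, in diagrammatic order. Vertical composition, and composition in ordinary categories, are written $\circ$, in the usual order. The name of a cell also stands for its identity. For an object $I$ and a cell $f$ we abbreviate $I\boxtimes f$ and $f\boxtimes I$ to $If$ and $fI$.

A *braiding* on a strict monoidal category $(\mathbb B,\otimes,\Bbbk)$ is a natural isomorphism $\tau_{x,y}:x\otimes y\to y\otimes x$ such that

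$$\tau_{x\otimes y,z}=(\tau_{x,z}\otimes y)\circ(x\otimes\tau_{y,z}),\qquad \tau_{x,y\otimes z}=(y\otimes\tau_{x,z})\circ(\tau_{x,y}\otimes z).\tag{1}$$

These equations force $\tau_{\Bbbk,x}$ and $\tau_{x,\Bbbk}$ to be identities.

**1.2. Weak units,** cf. [**5**, **6**]. An *equi-arrow* is an arrow that has an inverse up to invertible 2-cells. A *weak unit* is an object $I$ with an equi-arrow $\alpha:II\to I$, such that the 2-functors $I\boxtimes-$ and $-\boxtimes I$ are biequivalences. This means that each is an equivalence on hom categories and reaches every object up to an equi-arrow.

The categories $\operatorname{End}(I)$ and $\operatorname{End}(II)$ are strict monoidal under $\#$. We shall use only two facts about them. First, $f\mapsto If$ and $f\mapsto fI$ are strict monoidal functors $\operatorname{End}(I)\to\operatorname{End}(II)$ and are equivalences of categories. Second, since $\boxtimes$ is a 2-functor,

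$$If\#gI=g\boxtimes f=gI\#If,\tag{2}$$

both for arrows $f,g:I\to I$ and for 2-cells between such arrows.

A *switch* for $g:I\to I$ consists of an arrow $g':I\to I$ and an invertible 2-cell $\sigma:Ig\Rightarrow g'I$. Every $g$ has a switch, because $f\mapsto fI$ is essentially surjective.

**Proposition 1.3.** *There is a unique braiding $c_{f,g}:f\#g\Rightarrow g\#f$ on $\operatorname{End}(I)$ such that, for every switch $\sigma$ for $g$, the 2-cell $Ic_{f,g}$ is the composite*

$$If\#Ig\ \xrightarrow{\ If\#\sigma\ }\ If\#g'I\ =\ g'I\#If\ \xrightarrow{\ \sigma^{-1}\#If\ }\ Ig\#If.\tag{3}$$

*Proof.* Since $f\mapsto If$ is fully faithful, each switch $\sigma$ determines through (3) a unique invertible 2-cell $c^\sigma_{f,g}$.

Let $\phi:f\Rightarrow f_1$ and $\psi:g\Rightarrow g_1$ be 2-cells, and let $\sigma$ and $\sigma_1$ be switches for $g$ and $g_1$. Since $f\mapsto fI$ is full, $\sigma_1\circ I\psi\circ\sigma^{-1}=\psi'I$ for some 2-cell $\psi'$. Using (2) in the middle step, we get

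$$\begin{aligned}
Ic^{\sigma_1}_{f_1,g_1}\circ(I\phi\#I\psi)
&=(\sigma_1^{-1}\#If_1)\circ(I\phi\#\psi'I)\circ(If\#\sigma)\\
&=(\sigma_1^{-1}\#If_1)\circ(\psi'I\#I\phi)\circ(If\#\sigma)\\
&=(I\psi\#I\phi)\circ Ic^{\sigma}_{f,g}.
\end{aligned}$$

When $\phi$ and $\psi$ are identities, this says that $c^\sigma_{f,g}$ does not depend on $\sigma$. In general it says that $c$ is natural.

To verify (1), choose switches $\sigma$ for $g$ and $\rho$ for $h$. Then $\sigma\#\rho$ is a switch for $g\#h$. Tensored with $I$ on the left, the composites $(c_{f,h}\#g)\circ(f\#c_{g,h})$ and $(g\#c_{f,h})\circ(c_{f,g}\#h)$ become, respectively,

$$(\rho^{-1}\#If\#Ig)\circ(If\#\rho\#Ig)\circ(If\#\rho^{-1}\#Ig)\circ(If\#Ig\#\rho),$$

$$(\sigma^{-1}\#\rho^{-1}\#If)\circ(\sigma\#If\#\rho)\circ(\sigma^{-1}\#If\#\rho^{-1})\circ(If\#\sigma\#\rho).$$

In the second line we have written the identities of $Ig$ and $Ih$ as $\sigma^{-1}\circ\sigma$ and $\rho^{-1}\circ\rho$. In each line the two middle factors cancel, leaving $Ic_{f\#g,h}$ and $Ic_{f,g\#h}$ respectively. □

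This proves the first half of the Main Theorem.

**Remark 1.4.** Although $\alpha$ played no part, $c$ is the braiding of Joyal and Kock. (We do not use this below.) They construct invertible 2-cells $\mathsf L_f:If\#\alpha\Rightarrow\alpha\#f$ and $\mathsf R_f:fI\#\alpha\Rightarrow\alpha\#f$, natural in $f$ and compatible with $\#$. By their mate relation [**5**, Lemma 1.8], their braiding results from cancelling $\alpha$ in

$$(\mathsf R_g\#f)\circ(gI\#\mathsf L_f)\circ(If\#\mathsf R_g^{-1})\circ(\mathsf L_f^{-1}\#g)\ :\ \alpha\#f\#g\Rightarrow\alpha\#g\#f.$$

Take the switch $\sigma:Ig\Rightarrow gI$ determined by $\sigma\#\alpha=\mathsf R_g^{-1}\circ\mathsf L_g$. By (3), the displayed composite is $\mathsf L_{g\#f}\circ(Ic_{f,g}\#\alpha)\circ\mathsf L_{f\#g}^{-1}$, which equals $\alpha\#c_{f,g}$ by naturality of $\mathsf L$. Exchanging left and right throughout would give the reverse braiding $c_{g,f}^{-1}$. This choice does not affect the Main Theorem, since the braiding of $\mathbb B$ can be reversed too.

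## 2. Words with holes

Every monoidal category is monoidally equivalent to a strict one [**9**, XI.3], and a braiding can be transported along the equivalence. So for the second half of the Main Theorem it suffices to treat a strict monoidal category $(\mathbb B,\otimes,\Bbbk)$ with a braiding $\tau$. We fix one from now on.

**2.1. Patterns.** Call the objects of $\mathbb B$ *letters*, and let $\ast$ be a further symbol, the *hole*. For $m,n\geq1$, a *pattern* $u:I^m\to I^n$ is a list $(u_1,\dots,u_n)$ of words in letters and holes, with $m$ holes altogether. The empty word $\varnothing$ is allowed. Lists and words are read from left to right.

Given $u:I^m\to I^n$ and $v:I^n\to I^p$, let $u\#v:I^m\to I^p$ be the result of substituting $u_j$ for the $j$th hole of $v$, for all $j$ at once. For example,

$$(x\,{\ast},\ {\ast}\,y)\ \#\ ({\ast}\,z\,{\ast})\ =\ (x\,{\ast}\,z\,{\ast}\,y).$$

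The holes of $u\#v$ are those of $u$, in the same order. Hence $(u\#v)\#w$ and $u\#(v\#w)$ are equal: both arise by filling the holes of $w$ with the words of $v$, and the holes of these with the words of $u$. The identity of $I^n$ is $(\ast,\dots,\ast)$.

Put $I^m\boxtimes I^n=I^{m+n}$, and let $u\boxtimes u'$ be the list $u$ followed by the list $u'$. This operation is associative and preserves identities. For composable pairs $u,v$ and $u',v'$ we have

$$(u\boxtimes u')\#(v\boxtimes v')=(u\#v)\boxtimes(u'\#v'),$$

since on both sides the words of $u$ fill the holes of $v$ and the words of $u'$ fill those of $v'$. Thus the patterns are the arrows of a strict semimonoidal category, with objects $I=I^1,I^2,I^3,\dots$

**2.2. Values.** The *value* $|u|\in\mathbb B$ of a pattern is the tensor product of its letters in reading order, ignoring holes and commas. A pattern with no letters has value $\Bbbk$, and $|u\boxtimes u'|=|u|\otimes|u'|$. In $u\#v$, the letters of $u$ keep their order, as do those of $v$, but the two sequences are interleaved. The braiding accounts for this.

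**Proposition 2.3.** *There are isomorphisms $s_{u,v}:|u|\otimes|v|\to|u\#v|$, one for each composable pair of patterns, such that:*

(a) *$s_{u,v}$ is an identity if $u$ or $v$ is an identity;*

(b) $s_{u\#v,w}\circ(s_{u,v}\otimes|w|)=s_{u,v\#w}\circ(|u|\otimes s_{v,w})$;

(c) $s_{u\boxtimes u',\,v\boxtimes v'}=(s_{u,v}\otimes s_{u',v'})\circ(|u|\otimes\tau_{|u'|,|v|}\otimes|v'|)$.

**2.4. Shuffles.** A *ranked word* is a word of letters in which each occurrence of a letter carries an integer, its *rank*. It is *sorted* if the ranks weakly increase. A *move* replaces two adjacent letters $xy$ by $yx$, provided that $x$ has strictly smaller rank than $y$. Ranks travel with their letters. The move induces an isomorphism between the tensor products of the two words, namely $\tau_{x,y}$ tensored with identities.

A *shuffle onto $W$* is a sequence of moves from a sorted word to the ranked word $W$. Moves preserve the order among letters of equal rank, so the sorted word is determined by $W$.

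**Lemma 2.5.** *There is a shuffle onto every ranked word $W$, and all shuffles onto $W$ induce the same isomorphism in $\mathbb B$.*

*Proof.* We use induction on the number of inversions of $W$, that is, of pairs of positions in which the earlier has the greater rank. A move adds exactly one inversion. If $W$ has none, the empty sequence is the only shuffle onto $W$. Otherwise $W$ has an inversion in adjacent positions, so it is the target of a move, and a shuffle onto $W$ exists by induction.

Now take two shuffles onto $W$, with last moves $W_1\to W$ and $W_2\to W$. If these are the same move, apply the induction hypothesis to $W_1=W_2$. If not, we claim that they are the last moves of two sequences

$$W_0\to\cdots\to W_1\to W,\qquad W_0\to\cdots\to W_2\to W$$

that start at the same word and induce the same isomorphism.

If the two moves involve disjoint positions, let $W_0$ be the result of undoing both, and perform them in either order. If they overlap, then $W$ has a segment $zyx$ with strictly decreasing ranks, and on this segment we take

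$$xyz\to yxz\to yzx\to zyx,\qquad xyz\to xzy\to zxy\to zyx.$$

By (1) these induce $(\tau_{y,z}\otimes x)\circ\tau_{x,y\otimes z}$ and $\tau_{x,z\otimes y}\circ(x\otimes\tau_{y,z})$, which agree by naturality of $\tau$. (This is the Yang–Baxter equation.) The claim follows.

Precede both sequences by one and the same shuffle onto $W_0$. The two resulting shuffles induce the same isomorphism as each other. By the induction hypothesis for $W_1$ and $W_2$, they also induce the same isomorphisms as the two given shuffles. □

*Proof of Proposition 2.3.* In the word of letters of $u\#v$, give rank 1 to the letters from $u$ and rank 2 to those from $v$. Let $s_{u,v}$ be induced by any shuffle onto this ranked word. If $u$ or $v$ has no letters, the word is already sorted, which gives (a).

For (b), give ranks $1,2,3$ to the letters from $u,v,w$. A move in $s_{u\#v,w}$ takes a letter of rank 1 or 2 past one of rank 3, and leaves the order within $u\#v$ unchanged. A move in $s_{u,v\#w}$ takes a letter of rank 1 past one of rank 2 or 3, and leaves the order within $v\#w$ unchanged. The moves in $s_{u,v}$ and $s_{v,w}$ are also legitimate for this ranking. So both sides of (b) are induced by shuffles onto the ranked word of letters of $u\#v\#w$, and Lemma 2.5 applies.

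For (c), give rank 1 to the letters from $u,u'$ and rank 2 to those from $v,v'$. By (1), $\tau_{|u'|,|v|}$ is induced by a sequence of moves taking each letter of $u'$ past each letter of $v$. So both sides of (c) are induced by shuffles onto the ranked word of letters of $(u\#v)\boxtimes(u'\#v')$, and the lemma applies again. □

## 3. From braiding to weak unit

**3.1. The 2-category $\mathscr C$.** The objects of $\mathscr C$ are the $I^n$ with $n\geq1$, and its arrows are the patterns. For parallel patterns $u$ and $\bar u$, a 2-cell $\phi:u\Rightarrow\bar u$ is given by an arbitrary arrow $|\phi|:|u|\to|\bar u|$ of $\mathbb B$, called its value. Vertical composition is composition in $\mathbb B$. The tensor product of 2-cells, and the horizontal composite of $\phi$ with $\psi:v\Rightarrow\bar v$, are defined by

$$|\phi\boxtimes\phi'|=|\phi|\otimes|\phi'|,\qquad |\phi\#\psi|=s_{\bar u,\bar v}\circ(|\phi|\otimes|\psi|)\circ s_{u,v}^{-1}.\tag{4}$$

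**Proposition 3.2.** *$\mathscr C$ is a strict semimonoidal 2-category.*

*Proof.* The axioms for objects and arrows were checked in 2.1. Each remaining axiom therefore equates two parallel 2-cells, and it suffices to compare their values.

Both operations in (4) preserve vertical composites and identity 2-cells, because $\otimes$ is a functor. The operation $\boxtimes$ is associative because $\otimes$ is. The unit laws for $\#$ follow from 2.3(a).

The values of $(\phi\#\psi)\#\chi$ and $\phi\#(\psi\#\chi)$ both have the form $\bar S\circ(|\phi|\otimes|\psi|\otimes|\chi|)\circ S^{-1}$. Here $S$ is the left side of 2.3(b) in the first case and the right side in the second, and $\bar S$ is the same expression for the target patterns. So $\#$ is associative.

It remains to see that $\boxtimes$ preserves $\#$. Take $\phi,\psi$ as above, and another composable pair $\phi':u'\Rightarrow\bar u'$ and $\psi':v'\Rightarrow\bar v'$. By 2.3(c) and the naturality of $\tau$,

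$$\begin{aligned}
|(\phi\boxtimes\phi')\#(\psi\boxtimes\psi')|
&=s_{\bar u\boxtimes\bar u',\,\bar v\boxtimes\bar v'}\circ(|\phi|\otimes|\phi'|\otimes|\psi|\otimes|\psi'|)\circ s_{u\boxtimes u',\,v\boxtimes v'}^{-1}\\
&=(s_{\bar u,\bar v}\otimes s_{\bar u',\bar v'})\circ(|\phi|\otimes|\psi|\otimes|\phi'|\otimes|\psi'|)\circ(s_{u,v}\otimes s_{u',v'})^{-1}\\
&=|(\phi\#\psi)\boxtimes(\phi'\#\psi')|.\qquad\square
\end{aligned}$$

**Proposition 3.3.** *The object $I$, with the pattern $\alpha=({\ast}{\ast}):II\to I$, is a weak unit in $\mathscr C$.*

*Proof.* Each value functor $\mathscr C(I^m,I^n)\to\mathbb B$ is fully faithful by definition. It is surjective on objects, since $x$ is the value of $({\ast}\cdots{\ast}\,x,\varnothing,\dots,\varnothing)$. So it is an equivalence. Tensoring with $I$ on either side does not change the value of an arrow or a 2-cell, and is therefore an equivalence on hom categories.

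Let $e_{m,n}=({\ast}\cdots{\ast},\varnothing,\dots,\varnothing):I^m\to I^n$. The composite $e_{m,n}\#e_{n,m}$ has value $\Bbbk$, so it is isomorphic to the identity of $I^m$. Hence every $e_{m,n}$ is an equi-arrow, and in particular so is $\alpha=e_{2,1}$. It follows also that every object is equivalent to $II$, so that $I\boxtimes-$ and $-\boxtimes I$ are biequivalences. □

**Proposition 3.4.** *The value functor $\operatorname{End}(I)\to\mathbb B$, with the structure isomorphisms $s_{f,g}$ and $\mathrm{id}_\Bbbk$, is a braided monoidal equivalence.*

*Proof.* We have just seen that it is an equivalence. The $s_{f,g}$ are natural by (4), and they satisfy the axioms for a strong monoidal functor by 2.3(a) and (b).

For $f,g:I\to I$, parts (a) and (c) of Proposition 2.3 give

$$s_{If,Ig}=s_{f,g},\qquad s_{If,gI}=\tau_{|f|,|g|},\qquad s_{gI,If}=\mathrm{id}.$$

We compute $c_{f,g}$ using the switch $\sigma:Ig\Rightarrow gI$ whose value is the identity of $|g|$. By (3) and (4),

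$$|c_{f,g}|=|Ic_{f,g}|=\bigl(s_{Ig,If}\circ s_{gI,If}^{-1}\bigr)\circ\bigl(s_{If,gI}\circ s_{If,Ig}^{-1}\bigr)=s_{g,f}\circ\tau_{|f|,|g|}\circ s_{f,g}^{-1}.$$

This says that the functor is braided. □

Propositions 3.2–3.4 together give the second half of the Main Theorem.

**Remark 3.5.** The train track category of [**5**] is the free semimonoidal category on arrows $II\to I$ and $I\to II$ and one "train" $I\to I$ for each object $x$ of $\mathbb B$. Sending these to $({\ast}{\ast})$, $({\ast},\varnothing)$ and $({\ast}\,x)$ defines a functor to patterns. It lists the trains of a diagram in an order that depends only on the isotopy class, which explains why cliques can be avoided.

**Remark 3.6.** If we allowed $m$ or $n$ to be zero, $I^0$ would be a strict unit. But the empty list has no holes, so there would be no arrow $I\to I^0$. Thus $I$ would not be equivalent to the strict unit, and the Eckmann–Hilton argument would still not apply to it. That a construction with a single object cannot succeed was shown by Kock [**8**].

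**3.7. Braided categorical groups.** Suppose that $\mathbb B$ is a groupoid in which every object has a tensor inverse up to isomorphism. These properties survive strictification. All 2-cells of $\mathscr C$ are then invertible. Given $u:I^m\to I^n$, choose $v:I^n\to I^m$ whose value is a tensor inverse of $|u|$. Then $u\#v$ and $v\#u$ have values isomorphic to $\Bbbk$, so $u$ is an equi-arrow. Every object is equivalent to $I$, and hence invertible up to equivalence for $\boxtimes$. So $\mathscr C$ is a one-object 3-groupoid, strict apart from its weak identity arrow $I$, and $\operatorname{End}(I)\simeq\mathbb B$. As in [**5**], the Main Corollary now follows from the classical fact that braided categorical groups model the connected, simply connected homotopy 3-types.
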